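\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\al}{\alpha}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{On Baxter operators for the exceptional\\ periodic Toda chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
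\maketitle

\begin{abstract}
Pasquier and Gaudin found a commuting family of integral operators for the periodic quantum Toda chain of type $A$, and Gerasimov, Lebedev and Oblezin proposed counterparts for the other classical types. This left open the construction of such Baxter operators for $G_2,F_4,E_6,E_7$ and $E_8$. We give one formula that works for every simple Lie algebra not of type $A$. The kernel is a positive function, obtained by integrating over part of the minimal nilpotent orbit. We prove that the resulting operators are Hilbert--Schmidt, that they commute with each other and with all quantum integrals of the chain, and that their large-parameter expansion produces the Hamiltonian. The $G_2$ kernel is written out in full.
\end{abstract}

\tableofcontents

\section{Introduction}

A Baxter operator for a quantum integrable system is a one-parameter family of integral operators that commute with each other and with the Hamiltonians of the system. It is the quantum version of a B\"acklund transformation, see \cite{KS98,HR12}. In terms of its kernel $K(x,y)$, commutativity with a Schr\"odinger operator $H$ is the kernel identity
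\be\label{kid}
H_xK(x,y)=H_yK(x,y).
\ee

The systems studied here are the periodic Toda chains. Let $\fg$ be a split real simple Lie algebra of rank $r$, with Cartan subalgebra $\fh$, simple roots $\al_1,\dots,\al_r$ and highest root $\theta$. We identify $\fh$ with its dual by the invariant form with $(\theta,\theta)=2$, and put $\al_0=-\theta$ and $d_i=(\al_i,\al_i)/2$. The Hamiltonian is
\be\label{H}
H=-\tfrac12\Delta+V(x),\qquad V(x)=\sum_{i=0}^rd_ic_i(x),\qquad c_i(x)=g_ie^{(\al_i,x)},\qquad x\in\fh,
\ee
with arbitrary couplings $g_i>0$. It belongs to a family of $r$ independent commuting differential operators, see \cite{GW82,Et99}.

For $\fg=\mathfrak{sl}_n$ and unit couplings, Pasquier and Gaudin \cite{PG92} obtained a Baxter operator from the function
\be\label{PG}
\exp\Big(-\sum_{j=1}^n\big(e^{x_j-y_j}+e^{y_j-x_{j+1}}\big)\Big),\qquad x_{n+1}=x_1.
\ee
When we separate the displacement of the center of mass by setting $e^{x_j-y_j}=\sigma t_j$ with $\prod_jt_j=1$, this becomes
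\be\label{PG2}
\exp\Big(-\sigma\sum_jt_j-\sigma^{-1}\sum_je^{x_j-x_{j+1}}/t_j\Big).
\ee
The customary spectral parameter is the Mellin conjugate of $\sigma$. We shall keep $\sigma$ as the parameter.

Gerasimov, Lebedev and Oblezin \cite{GLO11,GLO12} found kernels for the other classical types by composing elementary kernels like \eqref{PG} that connect different chains. They verified the identities for the quadratic Hamiltonians and conjectured them for the higher ones. Their construction uses the standard coordinates of the classical root systems. To our knowledge no Baxter operator has been found for an exceptional periodic chain.

We assume throughout that $\fg$ is not of type $A$. Let $N=2h^\vee-2$, where $h^\vee$ is the dual Coxeter number. Our operators have the form
\be\label{Q}
(Q(\sigma)\psi)(x)=\int_{\R_{>0}^N}e^{-W(x,t)}\,\psi\Big(x+\sum_{m=0}^{N-1}\beta_m^\vee\log t_m\Big)\prod_{m=0}^{N-1}\frac{dt_m}{t_m},\qquad \sigma>0,
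\ee
\be\label{W}
W(x,t)=\sigma F(t)+\sigma^{-1}\sum_{i=0}^rc_i(x)P_i(t).
\ee
Here $\beta_0=\theta$, and $\beta_1,\dots,\beta_{N-1}$ are the roots having positive inner product with $\theta$. The functions $F$ and $P_i$ are Laurent polynomials. They are read off from the Gauss decomposition of $\exp X$, with $X$ in the minimal nilpotent orbit, on which the $t_m$ are coordinates. For $G_2,F_4,E_6,E_7,E_8$ we have $N=6,16,22,34,58$, respectively.

Several earlier ideas enter this formula. That Hecke correspondences should give integral operators commuting with quantum Hitchin Hamiltonians is the principle developed in \cite{EFK23}. For the coweight $\theta^\vee$, the relevant variety and functions are those that define the Kloosterman sheaves of Heinloth, Ng\^o and Yun \cite{HNY13}, in other coordinates. The vector fields we use are modeled on the geometric crystals of Berenstein and Kazhdan \cite{BK07}. Our coordinates are of the kind introduced by Lusztig \cite{Lu94} and used for affine geometric crystals in \cite{KNO08}. For the open Toda chains, integrals over totally positive sets were studied in \cite{GLO12,Ri12,Ch13}. None of these theories is needed to follow the proofs.

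The paper is arranged as follows. Section~2 deals with the identity \eqref{kid}. Proposition~\ref{local} lists four relations satisfied by $r+1$ vector fields on the orbit. They show that \eqref{kid} holds for the integrand up to a divergence. It then remains to find a domain of integration without boundary contributions, and this is done in Lemmas~\ref{chart}--\ref{pos}. The outcome is Theorem~\ref{thK} and Corollary~\ref{corK}.

Since $H$ may have multiple eigenvalues, \eqref{kid} does not by itself give the other commutation relations. These are the subject of Section~3, whose main results are Theorem~\ref{thQ} and Corollary~\ref{corQ}. We expand $Q(\sigma)$ for large $\sigma$ in a series of commuting differential operators, and then show that this series determines the matrix elements between eigenfunctions of $H$ exactly.

In Section~4 we specialize to $G_2$ and mention what we have not done. In particular, we do not derive a Baxter equation for the eigenvalues. Appendix~A fixes our Lie-theoretic notation and states the facts about the minimal orbit that we use.

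\section{The kernel identity}

Let $\cO$ be the complex minimal nilpotent orbit. Let $\cO^\circ$ be the open set of those $X\in\cO$ for which $u=\exp X$ has a Gauss decomposition
\be\label{gauss}
u=n_-\,a\,n_+,\qquad n_\pm\in U_\pm,\quad a\in T.
\ee
On $\cO^\circ$ we define regular functions by
\be\label{PF}
P_0=(X,f_\theta),\quad F_0=-(X,e_\theta),\qquad P_j=\chi_j(n_-),\quad F_j=-\chi_j(n_+),\quad 1\le j\le r,
\ee
and we put $F=F_0+\dots+F_r$. We also define vector fields on $\cO$ by
\be\label{E}
E_0X=[f_\theta,X]-P_0X,\qquad E_jX=[e_j,X],\quad 1\le j\le r.
\ee
Divergences are taken with respect to $\omega=a^{-\rho}L$, where $L$ is the Liouville form.

\begin{proposition}\label{local}
For $0\le i,j\le r$ we have
\begin{align}
(E_ia)a^{-1}&=P_i\,\al_i^\vee,\label{r1}\\
E_iF_j&=\delta_{ij}(1-a^{-\al_i}),\label{r2}\\
d_iE_iP_j+d_jE_jP_i&=-(\al_i,\al_j)P_iP_j,\label{r3}\\
\dv E_i&=-P_i.\label{r4}
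\end{align}
\end{proposition}

\begin{proof}
Any variation of \eqref{gauss} satisfies
\be\label{var}
\Ad(n_-^{-1})(\dot uu^{-1})=n_-^{-1}\dot n_-+\dot aa^{-1}+\Ad(a)(\dot n_+n_+^{-1}),
\ee
and the three terms on the right lie in $\fn_-$, $\fh_\C$ and $\fn_+$.

First vary along $E_i$ with $i\ge1$. Then $\dot uu^{-1}=e_i-\Ad(u)e_i$. We have
\be\label{nu}
\Ad(n_-^{-1})e_i=e_i+P_i\al_i^\vee+\nu_i,\qquad \nu_i\in\fn_-.
\ee
Hence \eqref{var} gives \eqref{r1}, together with
\be\label{ndot}
n_-^{-1}\dot n_-=\nu_i,\qquad \dot n_+n_+^{-1}=a^{-\al_i}e_i-\Ad(n_+)e_i.
\ee
The second equation yields \eqref{r2} for $j\ge1$, and $E_iF_0=0$ because $[e_i,e_\theta]=0$. The first yields $E_iP_j=d_j(e_j,\nu_i)$ for $j\ge1$. Invariance of the form and \eqref{nu} give
\[
0=(e_i,e_j)=(e_i,\nu_j)+(e_j,\nu_i)+(\al_i^\vee,\al_j^\vee)P_iP_j.
\]
Multiplying by $d_id_j$, we get \eqref{r3} for $i,j\ge1$. As $E_i$ preserves $L$ and $(\rho,\al_i^\vee)=1$, relation \eqref{r4} follows from \eqref{r1}.

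Next vary along $E_0$. By \eqref{extr} we have $[X,\dot X]=2P_0X$, so
\[
\dot uu^{-1}=\dot X+\tfrac12[X,\dot X]=[f_\theta,X].
\]
Since $U_-$ fixes $f_\theta$, the left side of \eqref{var} is $[f_\theta,\Ad(n_-^{-1})X]$. This has no component in $\fn_+$, and its Cartan component is $P_0\al_0^\vee$. Thus \eqref{r1} holds, and $E_0F_j=0$ for $j\ge1$. Using \eqref{extr} again, we find $\Ad(u^{-1})f_\theta=f_\theta+E_0X$. Pairing with $e_\theta$ gives $a^\theta=1-E_0F_0$, which completes the proof of \eqref{r2}.

For $j\ge1$ we have $\Ad(n_-)e_j\in e_j-P_j\al_j^\vee+\fn_-$, and therefore
\begin{align*}
E_0P_j&=d_j\big(e_j,[f_\theta,\Ad(n_-^{-1})X]\big)=d_j\big(X,[\Ad(n_-)e_j,f_\theta]\big)\\
&=d_j(X,[e_j,f_\theta])-(\al_0,\al_j)P_0P_j.
\end{align*}
Directly from \eqref{PF} and \eqref{E} we get $E_jP_0=-(X,[e_j,f_\theta])$ and $E_0P_0=-P_0^2$. This proves the remaining cases of \eqref{r3}.

Finally, $L$ is invariant and homogeneous of degree $N/2$, and $P_0$ is linear. So the divergence of $E_0$ with respect to $L$ is $-(1+N/2)P_0$. By \eqref{r1} the factor $a^{-\rho}$ adds $(\rho,\theta)P_0$, and $(\rho,\theta)=N/2$ by \eqref{N}. This gives \eqref{r4}.
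\end{proof}

At real points of $\cO^\circ$ define $w\in\fh$ by $e^{(\lambda,w)}=|a^\lambda|$ for all weights $\lambda$. Consider a real region on which $a^{\al_j}>0$ for all $j$. Define $W$ by \eqref{W}, and for fixed $x$ put
\[
E=\sigma^{-1}\sum_{i=0}^rd_ic_i(x)E_i,\qquad p=\nabla_xW=\sigma^{-1}\sum_{i=0}^rc_i(x)P_i\,\al_i.
\]
Proposition~\ref{local} gives
\[
Ew=p,\qquad \dv E=-\tfrac12\Delta_xW,\qquad EW=V(x)-V(x-w)-\tfrac12|p|^2.
\]
Let $\psi$ be a smooth function, evaluated together with its derivatives at $x-w$. Then
\begin{align*}
\tfrac12\Delta_x(e^{-W}\psi)&=e^{-W}\Big(\tfrac12\Delta\psi-(p,\nabla\psi)+\tfrac12\big(|p|^2-\Delta_xW\big)\psi\Big),\\
\dv(e^{-W}\psi E)&=e^{-W}\Big(-(p,\nabla\psi)+\tfrac12\big(|p|^2-\Delta_xW\big)\psi-\big(V(x)-V(x-w)\big)\psi\Big).
\end{align*}
Subtracting, we obtain
\be\label{divid}
H_x\big(e^{-W}\psi(x-w)\big)-e^{-W}(H\psi)(x-w)=-\dv\big(e^{-W}\psi(x-w)E\big).
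\ee

To integrate this identity we need coordinates. Fix a reduced word $s_\theta=s_{i_1}\cdots s_{i_\ell}$, so that $\ell=N-1$, and put
\be\label{beta}
\beta_0=\theta,\qquad \beta_m=s_{i_\ell}\cdots s_{i_{m+1}}\al_{i_m},\quad 1\le m\le\ell.
\ee
For $t=(t_0,\dots,t_\ell)\in(\C^*)^N$ set
\be\label{Xt}
v=x_{i_1}(t_1)\cdots x_{i_\ell}(t_\ell),\qquad Z=\Ad(v)f_\theta,\qquad X(t)=\frac{\exp(t_0\ad f_\theta)Z}{t_0\,(Z,f_\theta)}.
\ee
We show below that $X(t)$ is a well-defined point of $\cO^\circ$. The functions $F(t)$ and $P_i(t)$ in \eqref{W} are the values of $F$ and $P_i$ at this point. Writing $t_m=e^{\xi_m}$, the kernel of \eqref{Q} is
\be\label{K}
K_\sigma(x,y)=\int_{\R^N}e^{-W(x,t)}\,\delta\Big(y-x-\sum_m\xi_m\beta_m^\vee\Big)d\xi.
\ee

\begin{theorem}\label{thK}
For every $\sigma>0$ the function $K_\sigma$ is smooth and positive on $\fh\times\fh$, and it satisfies the kernel identity \eqref{kid}. The function and each of its derivatives are $O\big(\exp(-ce^{\epsilon(|x|+|y|)})\big)$ for some $c,\epsilon>0$.
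\end{theorem}

Let $\cS$ be the space of smooth functions on $\fh$ all of whose derivatives lie in $e^{-n|x|}L^2(\fh)$ for every $n$. The theorem has the following immediate consequence.

\begin{corollary}\label{corK}
The operator $Q(\sigma)$ is Hilbert--Schmidt on $L^2(\fh)$. It maps $L^2(\fh)$ into $\cS$ and commutes with $H$ on $\cS$.
\end{corollary}

The proof of the theorem rests on three lemmas. The first describes the coordinates, the second identifies the measure, and the third settles all signs.

\begin{lemma}\label{chart}
The map $t\mapsto X(t)$ is an injective morphism $(\C^*)^N\to\cO^\circ$ with everywhere invertible differential. For $t\in\R_{>0}^N$ we have
\be\label{w}
w=-\sum_{m=0}^\ell\xi_m\beta_m^\vee.
\ee
Moreover,
\be\label{F}
F=\sum_{m=0}^\ell t_m+\frac{(Z,\theta)}{M}+\frac1{t_0M},\qquad M=\prod_{m=1}^\ell t_m^{(\theta,\beta_m^\vee)}.
\ee
All exponents in $M$ are positive, and the polynomial $(Z,\theta)$ has nonnegative coefficients.
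\end{lemma}

\begin{proof}
By \eqref{rank1} and \eqref{bruhat} we can write
\be\label{vdec}
v=n\,\dot s_\theta\,b\,n',\qquad n,n'\in U_-,\qquad b=b_0\prod_{m=1}^\ell\beta_m^\vee(1/t_m),
\ee
where $b_0$ is a fixed real element of finite order in $T$. Hence $Z=-b^{-\theta}\Ad(n)e_\theta$, and $(Z,f_\theta)=-b^{-\theta}=\pm M$. By \eqref{sign2} the lower sign holds. The exponents of $M$ are positive because $\beta_1,\dots,\beta_\ell$ are the inversions of $s_\theta$.

Since $y_\theta(t_0)$ is central in $U_-$, it follows that
\be\label{Xn}
X(t)=t_0^{-1}\Ad\big(n\,y_\theta(t_0)\big)e_\theta\in\cO.
\ee
A calculation in $SL_2$ gives
\[
y_\theta(t_0)\,x_\theta(1/t_0)\,y_\theta(-t_0)\,\dot s_\theta=y_\theta(2t_0)\,\theta^\vee(-1/t_0),
\]
so that
\be\label{uv}
\exp X(t)=n\,y_\theta(2t_0)\,\theta^\vee(-1/t_0)\,b\,n'\,v^{-1}.
\ee
Thus $X(t)\in\cO^\circ$, with $a=\theta^\vee(-1/t_0)b$ and $n_+=v^{-1}$. This gives \eqref{w}, and also
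\be\label{Fj}
F_j=\sum_{m:\ i_m=j}t_m,\qquad 1\le j\le r.
\ee
Next we use $\exp(-t_0\ad f_\theta)e_\theta=e_\theta+t_0\theta-t_0^2f_\theta$ and $(Z,e_\theta)=1$ to get
\[
F_0=\frac{1+t_0(Z,\theta)+t_0^2M}{t_0M}.
\]
This proves \eqref{F}. The assertion about $(Z,\theta)$ follows from \eqref{sign1}.

The point $X(t)$ determines $t_0=1/P_0$ and $v=n_+^{-1}$. Suppose $t$ and $t'$ give the same $v$, with $t_1\ne t_1'$. Then $x_{i_1}(-t_1')v$ lies in the Bruhat cells of both $s_\theta$ and $s_{i_1}s_\theta$, which is impossible. So $t_1=t_1'$, and repeating the argument gives $t=t'$. An injective holomorphic map between complex manifolds of equal dimension has invertible differential, so the proof is complete.
\end{proof}

In particular, the $P_i$ and the coefficients of the $E_i$ are real Laurent polynomials in $t$. The linear forms $\xi_0,\dots,\xi_\ell$ and $-\log(t_0M)$ are not all $\le0$ at any $\xi\neq0$. Hence \eqref{F} implies
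\be\label{Fgrow}
F\ge c\,e^{\epsilon|\xi|},\qquad \xi\in\R^N,
\ee
for some $c,\epsilon>0$. It also shows that the Hessian of $F$ with respect to $\xi$ is positive definite.

\begin{lemma}\label{meas}
The pullback of $\omega$ is a nonzero constant multiple of $\bigwedge_m dt_m/t_m$.
\end{lemma}

\begin{proof}
We ignore nonzero constant factors. For a Weyl group element $\tau$, the cell $\Omega_\tau=U_-\tau B_-/B_-$ is an affine space. So it has a unique nowhere vanishing algebraic volume form $\mu_\tau$. This form is $U_-$-invariant, and pullback by $h\in T$ multiplies it by $h^{\tau\rho-\rho}$.

Suppose $\tau=s_i\tau'$ is longer than $\tau'$. The map $(z,q)\mapsto y_i(z)\dot s_iq$ identifies $\C\times\Omega_{\tau'}$ with $\Omega_\tau$, and $dz\wedge\mu_{\tau'}$ with $\mu_\tau$. By \eqref{rank1}, the point $x_i(t)q'$ has coordinates $z=1/t$ and $q=\al_i^\vee(1/t)y_i(1/t)q'$. The pullback of $\mu_\tau$ under $(t,q')\mapsto x_i(t)q'$ is therefore
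\[
t^{-(\tau'\rho,\al_i^\vee)}\frac{dt}{t}\wedge\mu_{\tau'}.
\]
By induction, the pullback of $\mu_{s_\theta}$ under $(t_1,\dots,t_\ell)\mapsto vB_-$ is $\bigwedge_{m\ge1}t_m^{-(\rho,\beta_m^\vee)}dt_m/t_m$.

The vector $e_\theta$ and the point $s_\theta B_-$ have the same stabilizer in $U_-$. So the points $z\Ad(n)e_\theta$ with $z\in\C^*$ and $n\in U_-$ form an open subset $\C^*\times\Omega_{s_\theta}$ of $\cO$. Invariance and homogeneity force $L=z^{N/2}(dz/z)\wedge\mu_{s_\theta}$ there. By \eqref{Xn}, the point $X(t)$ corresponds to $(1/t_0,\,y_\theta(t_0)vB_-)$. As $y_\theta(t_0)$ preserves $\mu_{s_\theta}$ and $N/2=(\rho,\beta_0^\vee)$, the pullback of $L$ is
\[
\bigwedge_{m=0}^\ell t_m^{-(\rho,\beta_m^\vee)}\frac{dt_m}{t_m}.
\]
By \eqref{vdec} and \eqref{uv}, the factor $a^{-\rho}$ cancels the monomial.
\end{proof}

\begin{lemma}\label{pos}
For $t\in\R_{>0}^N$ and $0\le j\le r$ we have $P_j>0$ and $a^{\al_j}>0$.
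\end{lemma}

\begin{proof}
Let $\cC$ be the image of $\R_{>0}^N$. It is connected, and it is open in $\cO^\circ\cap\fg$ by Lemma~\ref{chart}. It is also closed there, because $F$ is continuous on $\cO^\circ$ and satisfies \eqref{Fgrow}. So $\cC$ is a connected component of $\cO^\circ\cap\fg$, and $F$ is positive and proper on it.

Fix $X\in\cC$ and $j\ge1$, and let $P$ and $A$ be the values of $P_j$ and $a^{-\al_j}$ at $X$. The integral curve of $E_j$ through $X$ is $X_z=\Ad(x_j(z))X$. Write $n_-=n''y_j(P)$ with $\chi_j(n'')=0$. The kernel of $\chi_j$ in $U_-$ is normalized by $x_j(z)$, and $x_j(z)y_j(P)$ has a Gauss decomposition when $1+zP\ne0$. Hence $X_z\in\cC$ on the whole real interval $1+zP>0$.

Along this curve \eqref{r3} gives $P_j=P/(1+zP)$, and then \eqref{r1} gives $a^{-\al_j}=A/(1+zP)^2$. By \eqref{r2},
\be\label{flow}
F(X_z)=F(X)+z-\frac{Az}{1+zP}.
\ee
If $P<0$, this tends to $-\infty$ as $z\to-\infty$, contradicting $F>0$.

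If $P=0$, positivity of \eqref{flow} for all real $z$ forces $A=1$. Then $F(X_z)$ is constant, so the polynomial curve $X_z$ is bounded, hence constant. Now \eqref{ndot} gives $\Ad(n_+)e_j=e_j$. But if $k\ge1$ is adjacent to $j$ in the Dynkin diagram, then $\Ad(n_+)e_j$ has the component $-F_k[e_k,e_j]$. This is nonzero by \eqref{Fj}, since $k$ occurs in the reduced word. So $P=0$ is impossible too.

Thus $P>0$. Letting $z$ decrease to $-1/P$ in \eqref{flow}, we conclude that $A>0$. Finally, $P_0=1/t_0$, and $a^{\al_0}$ is a monomial in $a^{\al_1},\dots,a^{\al_r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thK}]
A continuous semialgebraic function on a closed semialgebraic set has at most polynomial growth \cite[Prop.~2.6.2]{BCR98}. We apply this to $1/P_i$ on the set of points $(t_m,t_m^{-1})_m\in\R^{2N}$ with all $t_m>0$. It gives $P_i\ge ce^{-C|\xi|}$. Since $\al_0,\dots,\al_r$ positively span $\fh$, we also have $\sum_ic_i(x)\ge ce^{\epsilon|x|}$. We use the first term of \eqref{W} when $|\xi|\ge\epsilon|x|/2C$ and the second term otherwise. With new positive constants this yields
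\be\label{Wgrow}
W\ge c\,e^{\epsilon(|x|+|\xi|)}.
\ee

By \eqref{r1} and Lemma~\ref{pos}, the linear map \eqref{w} is onto $\fh$. So \eqref{K} is an integral over an affine subspace of dimension $N-r$, on which $|y|\le|x|+C|\xi|$. All derivatives of $W$ grow at most exponentially in $(x,\xi)$. Positivity, smoothness and the decay estimates therefore follow from \eqref{Wgrow}.

By Lemma~\ref{pos}, identity \eqref{divid} holds for all $\xi\in\R^N$. By Lemma~\ref{meas}, its right side is a divergence with respect to $d\xi$. The coefficients of $E$ grow at most exponentially, so for $\psi\in C_c^\infty(\fh)$ this divergence integrates to zero. Thus $HQ(\sigma)\psi=Q(\sigma)H\psi$, which is \eqref{kid}.
\end{proof}

\section{The commutation relations}

The potential $V$ is smooth, positive and tends to infinity. Hence $H$ is essentially self-adjoint on $C_c^\infty(\fh)$ and has compact resolvent. Let $\cD$ be the algebra of differential operators whose coefficients are finite linear combinations of exponentials $e^{(\beta,x)}$, $\beta\in\fh$. It acts on $\cS$. Let $\cZ$ be the centralizer of $H$ in $\cD$. This algebra contains all quantum integrals of the chain and is closed under formal adjoints.

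\begin{theorem}\label{thQ}
The space $L^2(\fh)$ has an orthonormal basis of joint eigenfunctions $\psi_n\in\cS$ of $\cZ$. For any such basis we have
\be\label{diag}
Q(\sigma)\psi_n=q_n(\sigma)\psi_n,\qquad \sigma>0.
\ee
If $H\psi_n=\lambda_n\psi_n$, then as $\sigma\to\infty$,
\be\label{qas}
q_n(\sigma)=C\sigma^{-N/2}e^{-\sigma F_*}\Big(1+\frac{\gamma-\kappa\lambda_n}{\sigma}+O(\sigma^{-2})\Big).
\ee
Here $F_*$ is the minimum of $F$ on $\R_{>0}^N$, and $C,\kappa>0$ and $\gamma$ do not depend on $n$.
\end{theorem}

\begin{corollary}\label{corQ}
The operators $Q(\sigma)$, $\sigma>0$, are normal and commute with each other. For every $D\in\cZ$, with formal transpose $D^t$, we have
\be\label{allD}
D_xK_\sigma(x,y)=D^t_yK_\sigma(x,y).
\ee
For all but countably many $\sigma$, the operator $Q(\sigma)$ is injective.
\end{corollary}

The first claim of the corollary is clear from \eqref{diag}. For $\psi\in\cS$, the functions $DQ(\sigma)\psi$ and $Q(\sigma)D\psi$ have the same inner product with each $\psi_n$, and this gives \eqref{allD}. Each $q_n$ is holomorphic for $\operatorname{Re}\sigma>0$ and is not identically zero by \eqref{qas}, which gives the last claim.

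To prove the theorem we view $H$ as the Laplacian of a solvable group, as was done by Goodman and Wallach \cite{GW82}. The operators
\be\label{R}
(R(\eta,y)\psi)(x)=\exp\Big(i\sum_{j=0}^r\eta_j\sqrt{c_j(x)}\Big)\psi(x-y)
\ee
form a unitary representation of a Lie group $\R^{r+1}\rtimes\fh$. A basis of its Lie algebra acts by the partial derivatives and the multiplication operators $i\sqrt{2d_jc_j}$. The sum of their squares is $-2H$.

We now invoke a theorem of Nelson \cite[\S8]{Ne59}. In any unitary representation of a Lie group, the sum of the squares of a basis of the Lie algebra is essentially self-adjoint on the smooth vectors, and every analytic vector of its closure is an analytic vector of the representation. Consequently, for every $L^2$ eigenfunction $\psi$ of $H$, the map $(\eta,y)\mapsto R(\eta,y)\psi$ is real-analytic. In particular $\psi$ is a smooth vector, so $\psi\in\cS$.

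Inserting the Gaussian integrals
\[
e^{-c_jP_j/\sigma}=\sqrt{\sigma/\pi}\int_\R\exp\big(-\sigma\eta_j^2+2i\eta_j\sqrt{c_jP_j}\big)d\eta_j
\]
in \eqref{Q}, we obtain
\be\label{lap}
\langle\phi,Q(\sigma)\psi\rangle=(\sigma/\pi)^{(r+1)/2}\int_{\R^N\times\R^{r+1}}e^{-\sigma\Phi}A\,d\xi\,d\eta,
\ee
where
\be\label{PhiA}
\Phi=F+|\eta|^2,\qquad A=\big\langle\phi,R\big(2\eta_0\sqrt{P_0},\dots,2\eta_r\sqrt{P_r},w\big)\psi\big\rangle.
\ee
The phase $\Phi$ is proper and has positive definite Hessian, so it has a single critical point $(\xi_*,0)$. The amplitude $A$ is bounded and does not depend on $\sigma$. It is real-analytic when $\psi$ is an eigenfunction of $H$. We combine these observations with three lemmas. The first one uses the familiar device of formal conjugation to constant coefficients.

\begin{lemma}\label{comm}
The algebra $\cZ$ is commutative.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the field of formal series $\sum_{j\le m}k_j(p)$, where $k_j$ is a rational function on $\fh_\C$, homogeneous of degree $j$. Translations of $p$ act on $\mathcal F$ by Taylor expansion and preserve leading terms. Consider the formal sums
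\[
\sum_{\beta\in\fh}e^{(\beta,x)}k_\beta(\partial),\qquad k_\beta\in\mathcal F,
\]
in which only finitely many $k_\beta$ have degree above any given bound. With the rule $k(\partial)e^{(\beta,x)}=e^{(\beta,x)}k(\partial+\beta)$ they form an algebra. It contains $\cD$ and is complete for the filtration by degree.

Suppose $H$ has been conjugated to $h(\partial)+B$, where $h(p)+\frac12(p,p)$ has degree $\le0$, and $B$ has degree $\le-m\le0$ and no term with $\beta=0$. At the start this holds with $m=0$ and $B=V$. For $\beta\ne0$ the series $h(p+\beta)-h(p)$ has degree exactly one. So there is a $Y$ of degree $\le-m-1$ with $[h(\partial),Y]=B$. Then
\[
(1+Y)(h(\partial)+B)(1+Y)^{-1}=h(\partial)+B+\big([Y,B]-B\big)(1+Y)^{-1}
\]
differs from $h(\partial)$ by an element of degree $\le-m-1$. We absorb its $\beta=0$ term in $h$ and repeat. The process converges and conjugates $H$ to an element $h_\infty(\partial)$.

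An element commuting with $h_\infty(\partial)$ satisfies $k_\beta(p)\big(h_\infty(p+\beta)-h_\infty(p)\big)=0$, so $k_\beta=0$ for $\beta\neq0$. Any two such elements commute.
\end{proof}

\begin{lemma}\label{asy}
There are a constant $C>0$ and operators $D_j\in\cZ$ such that, for all $\phi,\psi\in\cS$,
\be\label{Qas}
\langle\phi,Q(\sigma)\psi\rangle\sim C\sigma^{-N/2}e^{-\sigma F_*}\sum_{j=0}^\infty\sigma^{-j}\langle\phi,D_j\psi\rangle,\qquad \sigma\to\infty.
\ee
We have $D_0=1$ and $D_1=\gamma-\kappa H$, with $\kappa>0$.
\end{lemma}

\begin{proof}
At $\xi_*$ all $E_iF$ vanish, so $w=0$ by \eqref{r2}. Thus the operator $R$ in \eqref{PhiA} is the identity at the critical point. Every derivative of $A$ at that point therefore has the form $\langle\phi,D\psi\rangle$, with $D\in\cD$ independent of $\phi$ and $\psi$. Laplace's method applied to \eqref{lap} gives \eqref{Qas}, with $D_j\in\cD$ and $D_0=1$. By Corollary~\ref{corK} and uniqueness of asymptotic expansions, each $D_j$ commutes with $H$.

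The first correction in Laplace's method is $\frac14\Delta_\eta A$ plus a combination of $\xi$-derivatives of $A$ of order at most two. Hence
\[
D_1=k(\partial)-\sum_{j=0}^r\kappa_jd_jc_j(x),\qquad \kappa_j=P_j(\xi_*)/d_j>0,
\]
for some polynomial $k$. The coefficient of $e^{(\al_j,x)}$ in $[D_1,H]=0$ shows that $k(p)-\frac12\kappa_j(p,p)$ is invariant under translation by $\al_j$. So $\partial_{\al_j}k=\kappa_j(\al_j,p)$. Up to a factor there is just one relation $\sum_jm_j\al_j=0$, and all $m_j$ are nonzero. It implies $\sum_jm_j\kappa_j\al_j=0$, so all $\kappa_j$ equal one number $\kappa$. Then $k(p)=\frac12\kappa(p,p)+\gamma$.
\end{proof}

\begin{lemma}\label{quasi}
Let $\Phi$ be the phase \eqref{PhiA} on $\R^n$, $n=N+r+1$, and let $A$ be any bounded real-analytic function on $\R^n$. If
\[
I(\sigma)=\int_{\R^n}e^{-\sigma(\Phi-F_*)}A\,d\xi\,d\eta
\]
decays faster than every power of $\sigma$ as $\sigma\to\infty$, then $I(\sigma)=0$ for all $\sigma>0$.
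\end{lemma}

\begin{proof}
Write $I(\sigma)=\int_0^\infty e^{-\sigma s}J(s)\,ds$, where $J(s)$ is the surface integral of $A/|\nabla\Phi|$ over the compact hypersurface $\Phi=F_*+s$. The flow of the analytic vector field $\nabla\Phi/|\nabla\Phi|^2$ carries these hypersurfaces to one another. So $J$ is real-analytic on $(0,\infty)$.

By the analytic Morse lemma, there are analytic coordinates near the critical point in which $\Phi=F_*+|z|^2$. Averaging over spheres, we get a convergent expansion $J(s)=s^{n/2-1}\sum_{j\ge0}b_js^j$ for small $s$. Watson's lemma gives
\[
I(\sigma)\sim\sum_{j\ge0}b_j\,\Gamma(j+n/2)\,\sigma^{-j-n/2}.
\]
By hypothesis all $b_j$ vanish. So $J$ vanishes near $0$, and hence on $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thQ}]
Each eigenspace of $H$ is finite-dimensional, lies in $\cS$ and is preserved by $\cZ$. By Lemma~\ref{comm}, $\cZ$ acts on it as a commutative algebra closed under adjoints. So a joint orthonormal eigenbasis exists.

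Let $m\ne n$. Then $\langle\psi_m,D_j\psi_n\rangle=0$ for all $j$, so the series \eqref{Qas} for $\phi=\psi_m$ and $\psi=\psi_n$ is zero. The amplitude in \eqref{lap} is real-analytic, and Lemma~\ref{quasi} gives $\langle\psi_m,Q(\sigma)\psi_n\rangle=0$ for every $\sigma>0$. This proves \eqref{diag}. Taking $\phi=\psi=\psi_n$ in Lemma~\ref{asy} gives \eqref{qas}.
\end{proof}

\section{Further developments}

\subsection{The $G_2$ case}

Let $\al_1$ be long and $\al_2$ short. Then $\theta=2\al_1+3\al_2$, $d_0=d_1=1$, $d_2=1/3$ and $s_\theta=s_1s_2s_1s_2s_1$. In general \eqref{uv} gives
\be
P_j=\chi_j(n)+a^{-\al_j}\chi_j(n'),\qquad 1\le j\le r,
\ee
so all ingredients of \eqref{Q} can be computed from the product $v$. Using the two fundamental representations, one finds $M=t_1t_2^3t_3^2t_4^3t_5$ and
\be
F=\sum_{m=0}^5t_m+\frac{t_1t_5(t_2+t_4)^3+t_3(t_1t_2^3+t_5t_4^3)}{M}+\frac1{t_0M},
\ee
\be
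P_0=\frac1{t_0},\qquad P_1=\frac{1+t_0t_3t_4^3t_5}{t_1},\qquad P_2=\frac{t_1t_5(t_2+t_4)^2+t_3(t_1t_2^2+t_5t_4^2)}{t_2t_3t_4^2t_5}.
\ee
The argument of $\psi$ in \eqref{Q} is
\be
y=x+\log(t_0^2M)\,\al_1^\vee+\log(t_0t_1t_2^2t_3t_4)\,\al_2^\vee.
\ee
Thus $K_\sigma(x,y)$ is a fourfold integral of an elementary function.

The proof of Lemma~\ref{asy} provides a check on these formulas. The minimum of $F$ lies at $t=t_0\,(1,2,9,8,9,2)$ with $t_0^2M=1$. At this point $P_0=P_1=3P_2$, so the three ratios $P_j/d_j$ agree, as they must.

\subsection{Remaining questions}

Proposition~\ref{local} also holds in type $A$. We excluded this type only because the sign arguments need $r\ge2$ and the inequalities \eqref{sign1} and \eqref{sign2}. Together with \eqref{PG2}, our construction gives Baxter operators for the chain \eqref{H} of every simple Lie algebra. It does not cover the chains attached to twisted affine root systems, of which $D_4^{(3)}$ and $E_6^{(2)}$ are the exceptional ones.

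In type $A$ the Mellin transforms of the eigenvalues satisfy Baxter's difference equation \cite{PG92}. By analogy with \cite{EFK23}, we expect each $q_n(\sigma)$ to satisfy a linear differential equation coming from an oper for the Langlands dual group. We have not proved this. Nor have we determined whether the operators $D_j$ of Lemma~\ref{asy} include $r$ algebraically independent ones.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A. The minimal nilpotent orbit}
\addcontentsline{toc}{section}{Appendix A. The minimal nilpotent orbit}

Let $G$ be the simply connected complex group with Lie algebra $\fg_\C=\fn_-\oplus\fh_\C\oplus\fn_+$. Let $U_-,T,U_+$ be the corresponding subgroups, and put $B_-=U_-T$. We write $\rho$ for half the sum of the positive roots and $\al^\vee=2\al/(\al,\al)$. Note that $\theta^\vee=\theta$.

Fix a Chevalley basis, with $[e_\al,f_\al]=\al^\vee$ for $\al>0$. For simple roots we replace the subscript $\al_i$ by $i$. Then $(e_i,f_i)=1/d_i$ and $(e_\theta,f_\theta)=1$. The character $\chi_j(n)$ is the coefficient of $e_j$ in $\log n$ for $n\in U_+$, and the coefficient of $f_j$ for $n\in U_-$.

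Put $x_\al(z)=\exp(ze_\al)$ and $y_\al(z)=\exp(zf_\al)$. The elements $\dot s_\al=x_\al(1)y_\al(-1)x_\al(1)$ represent the reflections $s_\al$ and generate a finite group. We have
\be\label{rank1}
x_i(z)=y_i(1/z)\,\dot s_i\,\al_i^\vee(1/z)\,y_i(1/z),\qquad z\ne0.
\ee
If $k$ and $k'$ normalize $T$ and the lengths of their Weyl group images add, then
\be\label{bruhat}
(U_-kU_-)(U_-k'U_-)=U_-kk'U_-.
\ee

A positive root $\al\neq\theta$ has $(\al,\theta)\in\{0,1\}$. So the inversions of $s_\theta$ are the roots with $(\al,\theta)>0$. If $\ell$ is their number, then the orbit $\cO=\Ad(G)e_\theta$ has dimension
\be\label{N}
N=\ell+1=2(\rho,\theta)=2h^\vee-2.
\ee
Every simple reflection occurs in each reduced word for $s_\theta$, because $\theta-s_\theta\theta=2\theta$ involves all simple roots.

The orbit is stable under dilations. Its Kirillov--Kostant symplectic form is $G$-invariant and homogeneous of degree one. The top exterior power of this form is the Liouville form $L$. We also need the identity
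\be\label{extr}
[X,[X,Y]]=-2(X,Y)X,\qquad X\in\cO,\quad Y\in\fg_\C.
\ee
It suffices to check it for $X=e_\theta$. Then both sides equal $-2e_\theta$ for $Y=f_\theta$, and both vanish on $\fh$ and on all other root vectors.

Finally we use the following result of Lusztig \cite{Lu90}; see also \cite{Ge17}. The algebra $\fg$ has a basis, consisting of root vectors $b_\al$ and suitably signed simple coroots $\pm\al_j^\vee$, in which every $\ad e_i$ has a matrix with nonnegative entries. Let $\Pi$ denote any product of operators $\ad e_i$. Outside type $A$, exactly one simple root is not orthogonal to $\theta$. So the nonzero numbers $(\Pi f_\theta,\theta)$ all have the same sign. After changing the signs of both $e_\theta$ and $f_\theta$ if necessary, we have
\be\label{sign1}
(\Pi f_\theta,\theta)\ge0\qquad\text{for all }\Pi.
\ee
This choice of sign is made throughout the paper.

Likewise, each $(\Pi f_\theta,f_\theta)$ is a nonnegative multiple of $(b_\theta,b_{-\theta})$. To find the sign, put $e=\sum_ie_i$ and let $m$ be the height of $\theta$, which is odd outside type $A$. The vector $Y=(\ad e)^mf_\theta$ lies in $\fh$. It is nonzero, because no cancellation occurs in Lusztig's basis. Hence $((\ad e)^{2m}f_\theta,f_\theta)=(-1)^m(Y,Y)<0$, and we conclude that
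\be\label{sign2}
(\Pi f_\theta,f_\theta)\le0\qquad\text{for all }\Pi.
\ee

\end{document}
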